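\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,mathtools,dsfont,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newcommand{\N}{\mathds{N}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\applied}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
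\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Small and Approximate Lower Bounds]{Small and Approximate Lower Bounds for Positive Operator Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerlach and Gl\"uck proved that a bounded positive semigroup on $L^1$ converges strongly if the orbit of each density $f$ asymptotically dominates a function $h_f\ge0$ and $\inf_f\norm{h_f}>0$. We strengthen this theorem in two ways.

First, we remove the condition on the norms. On every KB-space, non-zero lower bounds exist for all non-zero positive orbits if and only if the orbits converge in the unbounded norm topology (on $L^p$: locally in measure) and the limit operator is strictly positive. The convergence is strong if there is a quasi-interior fixed point and, on $L^1$, if the semigroup is mean ergodic. Among Banach lattices with order continuous norm, the equivalence holds precisely on KB-spaces.

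Second, if the condition on the norms is kept, the orbit may miss $h_f$ by an asymptotic error less than $\frac12\norm{h_f}$ in discrete time, and less than any fixed proper fraction of $\norm{h_f}$ in continuous time. Both thresholds are optimal. This result holds on every Banach lattice with order continuous norm that does not contain both $c_0$ and $\ell^1$ as sublattices, and it fails on $\ell^1\oplus c_0$.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Let $\cT=(T_t)_{t\in J}$, where $J=\N$ or $J=(0,\infty)$, be a bounded semigroup of positive operators on a Banach lattice $E$. A vector $h\ge0$ is called a \emph{lower bound} for a vector $f\ge0$ if $\norm{(T_tf-h)^-}\to0$ as $t\to\infty$. If the orbit of $f$ converges, its limit is a lower bound. We are interested in the converse direction.

The subject begins with Lasota and Yorke \cite{LY}, who showed that a Markov semigroup on $L^1$ converges strongly if one non-zero function is a lower bound for all densities. Ding \cite{Ding} let the lower bound depend on the density. He proved that this still gives convergence for Frobenius--Perron operators, and he asked about general Markov operators. Gerlach and Gl\"uck answered his question in the negative \cite[Exa~4.3]{GG} and proved the following substitute \cite[Thm~1.1]{GG}: a bounded positive semigroup on $L^1$ converges strongly if every density $f$ has a lower bound $h_f$ and $\inf_f\norm{h_f}>0$. They reached other Banach lattices under the assumption that a quasi-interior point and a strictly positive functional dominate their own orbits up to a constant \cite[Thm~6.2]{GG}.

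Gl\"uck and Wolff \cite{GW} later extended lower bound theorems to ordered Banach spaces whose norm is additive on the cone, such as non-commutative $L^1$-spaces. The Banach lattices in this class are again the $L^1$-spaces. There are also theorems on asymptotic periodicity which only require the orbits to come close to a small set; see \cite{LLY} and the survey \cite{Kom}. In those results one set serves for all orbits, and the asymptotic part of the operator has finite rank.

\subsection*{Contribution of this article}

The theorem of Gerlach and Gl\"uck assumes that the lower bounds are uniformly large, that the error tends to $0$, and that the space is $L^1$. We relax all three assumptions. Our first main result allows arbitrarily small lower bounds.

\begin{theorem}\label{thm:intro-small}
Let $\cT$ be a bounded positive semigroup on a KB-space $E$, for instance on an $L^p$-space with $1\le p<\infty$. Suppose that every $f>0$ has a non-zero lower bound. Then there is a strictly positive projection $P$ on $E$ such that
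\[
\lim_{t\to\infty}\norm[\big]{\,\abs{T_tf-Pf}\wedge g\,}=0\qquad\text{for all }f\in E,\ g\in E_+.
\]
If $\cT$ has a quasi-interior fixed point, or if $E$ is an $L^1$-space and $\cT$ is mean ergodic, then $\cT$ converges strongly to $P$.
\end{theorem}

So Ding's question has a positive answer for convergence in measure, and also for norm convergence if there is a strictly positive invariant density. The counterexample in \cite{GG} works because mass escapes to infinity, and the theorem shows that nothing else can go wrong. Our second main result allows a large error.

\begin{theorem}\label{thm:intro-approx}
Let $E$ be a Banach lattice with order continuous norm which does not contain lattice copies of both $c_0$ and $\ell^1$, and let $\cT=(T_t)_{t\in J}$ be a bounded positive semigroup on $E$. Put $\vartheta=\frac12$ if $J=\N$, and let $\vartheta\in(0,1)$ be arbitrary if $J=(0,\infty)$. Suppose that for every normalised $f\ge0$ there is $h_f\ge0$ with
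\[
\limsup_{t\to\infty}\norm{(T_tf-h_f)^-}<\vartheta\norm{h_f},
\]
and that $\inf_f\norm{h_f}>0$. Then $\cT$ converges strongly.
\end{theorem}

This contains \cite[Thm~1.1]{GG}. To our knowledge, both theorems are new already for Markov semigroups on $L^1$.

The proof in \cite{GG} repeatedly splits off a fixed proportion of the remaining mass with a negligible error. This is not possible under either of our hypotheses, and we proceed differently. In Section~\ref{sec:tail} we describe the asymptotics of a doubly stochastic operator by a measure preserving automorphism. Section~\ref{sec:transfer} reduces semigroups on Banach lattices to doubly stochastic ones (Theorem~\ref{thm:transfer}).

Section~\ref{sec:small} contains the proof of Theorem~\ref{thm:intro-small} (Theorem~\ref{thm:small} and Corollary~\ref{cor:small}). Its core is the construction of a density without lower bound in Proposition~\ref{prop:ds}. In Section~\ref{sec:approx} we prove a result on asymptotic periodicity (Theorem~\ref{thm:periodic}), deduce Theorem~\ref{thm:intro-approx} (Corollary~\ref{cor:approx}) and show that the constants are optimal.

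Section~\ref{sec:spaces} discusses the assumptions on the space (Theorem~\ref{thm:spaces}). There we also show that the direct operator norm analogue of \cite[Thm~1.1]{GG} is false (Example~\ref{ex:blocks}).

\subsection*{Preliminaries}

We use the terminology of \cite{GG}. All spaces are real, $f>0$ means $f\ge0$ and $f\ne0$, and an operator or functional is \emph{strictly positive} if it maps vectors $>0$ to elements $>0$. No continuity in time is assumed, and $M\ge1$ always denotes a bound for the norms $\norm{T_t}$. We call $\cT$ \emph{mean ergodic} if the closed convex hull of each orbit contains a fixed vector. For $J=\N$ and for $C_0$-semigroups this is the usual notion. For $f,h\in E_+$ we set
\[
\delta(f,h)\coloneqq\limsup_{t\to\infty}\norm{(T_tf-h)^-}.
\]
Since $h=T_tf\wedge h+(T_tf-h)^-$, we have
\begin{equation}\label{eq:overlap}
\liminf_{t\to\infty}\norm{T_tf\wedge h}\ge\norm h-\delta(f,h),
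\end{equation}
and $h$ is a lower bound for $f$ if and only if $T_tf\wedge h\to h$.

A net $(x_\alpha)$ is \emph{un-convergent} to $x$ if $\norm{\abs{x_\alpha-x}\wedge g}\to0$ for all $g\in E_+$; see \cite{DOT}. On $L^p$, $p<\infty$, this is convergence in measure on each set of finite measure. Un-limits are unique and respect linear combinations and inequalities. For positive nets, un-convergence to $x$ implies $x_\alpha\wedge g\to x\wedge g$ in norm for all $g\in E_+$.

A Banach lattice is a \emph{KB-space} if every norm bounded increasing sequence, equivalently net, converges. We need the following known facts.
\begin{enumerate}
\item[(F1)] If $E$ has order continuous norm, then every closed ideal is a projection band and every order bounded disjoint sequence tends to $0$ \cite[Sec~2.4]{MN}.
\item[(F2)] Let $E$ have order continuous norm and let $\psi\in E'$ be strictly positive. The completion of $E$ for $\norm x_\psi\coloneqq\applied\psi{\abs x}$ is an AL-space which contains $E$ as an ideal, and the two norms induce the same topology on each order interval of $E$; see \cite[Lem~IV.9.3]{Sch} and \cite[Thm~2.4.8]{MN}.
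\item[(F3)] $E$ is a KB-space if and only if it contains no lattice copy of $c_0$. It then has order continuous norm and is a projection band in $E''$. AL-spaces and reflexive Banach lattices are KB-spaces \cite[Sec~2.4]{MN}.
\item[(F4)] $E'$ is a KB-space if and only if $E$ contains no lattice copy of $\ell^1$ \cite[Thm~2.4.14]{MN}. In this case every norm bounded net in $E_+$ which un-converges to $0$ is weakly null \cite[Sec~6]{DOT}.
\item[(F5)] A bounded semigroup $(T_t)_{t\in(0,\infty)}$ converges strongly if $(T_{tn})_{n\in\N}$ converges strongly for every $t>0$ \cite[Thm~2.1(a)]{GG}.
\end{enumerate}

A positive operator $S$ on an AL-space $L$ is \emph{Markov} if it preserves the norm of positive vectors. Its fixed space $\Fix S$ is then a sublattice, since $Sx=x$ gives $S\abs x\ge\abs x$ with equal norms. We call $S$ \emph{doubly stochastic} if, in addition, $L=L^1(\mu)$ for a probability measure $\mu$ and $S\one=\one$. Such operators are mean ergodic \cite[Ch~2]{Kre}. We write $I_u$ for the closed ideal generated by $u\in L_+$. If $u$ is a normalised fixed vector of a Markov operator, Kakutani's representation theorem turns the restriction of this operator to $I_u$ into a doubly stochastic operator, with $u=\one$.

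\section{The Tail of a Doubly Stochastic Operator}\label{sec:tail}

The two tools in this section are essentially classical. The first is an operator version of the shift on the tail $\sigma$-algebra of a stationary Markov chain, which underlies Derriennic's approach to zero--two laws \cite{Der}. We give a direct construction.

\begin{proposition}\label{prop:tail}
Let $S$ be doubly stochastic on $L=L^1(\mu)$. There are a probability measure $\nu$, an isometric lattice automorphism $U$ of $Z=L^1(\nu)$ and a positive operator $N\colon L\to Z$ such that $N\one=\one=U\one$, $NS=UN$, and the following hold.
\begin{enumerate}[(a)]
\item For $f\in L$ we have $\norm{S^nf}\downarrow\norm{Nf}$ and $\norm{(S^nf)^-}\downarrow\norm{(Nf)^-}$. For $f,g\in L_+$ we have $\norm{S^nf\wedge S^ng}\uparrow\norm{Nf\wedge Ng}$.
\item If $0\le d\in\Fix S$, then $\bigcup_{m\in\N}U^{-m}N[0,d]$ is dense in $[0,Nd]$.
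\item For each $p\in\N$, $N$ is an isometric lattice isomorphism from $\Fix S^p$ onto $\Fix U^p$.
\item If $U^p=\id$, then $(S^{pn})_{n\in\N}$ converges strongly.
\end{enumerate}
\end{proposition}

\begin{proof}
The Banach lattice $\ell^\infty(\N;L)/c_0(\N;L)$ has the norm $\limsup_n\norm{x_n}$, and the left shift induces an isometric lattice automorphism $U$ on it. Let $Nf$ be the class of $(S^nf)_n$. Then $N\ge0$ and $NS=UN$. The three sequences in (a) are monotone because $S$ is Markov, and this gives (a).

The spaces $U^{-m}NL$ increase with $m$. Let $Z$ be the closure of their union; then $UZ=Z$. For $f\in L$ and $n>m$, the vector $S^{n-m}(S^mf)^+-(S^nf)^+$ is positive and has norm $\norm{(S^mf)^+}-\norm{(S^nf)^+}$. Therefore
\begin{equation}\label{eq:pos}
(Nf)^+=\lim_{m\to\infty}U^{-m}N(S^mf)^+.
\end{equation}
Thus $Z$ is a sublattice and the increasing union $\bigcup_mU^{-m}NL_+$ is dense in $Z_+$. The norm is additive on this union, so $Z$ is an AL-space. The normalised fixed vector $N\one$ is quasi-interior in $Z$, as $L^\infty(\mu)$ is dense in $L$. We may therefore write $Z=L^1(\nu)$ with $N\one=\one$.

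(b) The map $\tau(z)\coloneqq z^+\wedge Nd=z^+-(z-Nd)^+$ is a continuous retraction of $Z$ onto $[0,Nd]$ which commutes with $U$. By \eqref{eq:pos},
\[
\tau(Nf)=\lim_mU^{-m}N\bigl((S^mf)^+\wedge d\bigr)\qquad(f\in L),
\]
and (b) follows.

(c) By (a), $N$ is isometric and bipositive on $\Fix S^p$, and it maps this space into $\Fix U^p$. It remains to see that the image is dense. Let $z\in\Fix U^p$ and $\eta>0$. Choose $f$ and a multiple $m$ of $p$ with $\norm{z-U^{-m}Nf}\le\eta$. Then $\norm{z-NS^{pj}f}\le\eta$ for all $j\in\N$. Averaging gives $\norm{z-NQ_pf}\le\eta$, where $Q_p$ is the mean ergodic projection of $S^p$.

(d) If $U^p=\id$, then $NQ_p=N$. So $\norm{S^{pn}f-Q_pf}\to\norm{N(f-Q_pf)}=0$.
\end{proof}

We call $(Z,U,N)$ the \emph{tail} of $S$. Measurable sets are taken modulo null sets, and $U$ acts on them by $\one_{UA}=U\one_A$. This action preserves $\nu$. A set $A$ is an \emph{$m$-tower base} if $\nu(A)>0$ and $A,UA,\dots,U^mA$ are pairwise disjoint. Throughout, we write
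\[
q(m)\coloneqq\lcm(1,\dots,m).
\]
The second tool is the usual first step towards Rokhlin's lemma.

\begin{lemma}\label{lem:tower}
Let $D$ be a $U$-invariant set and $m\in\N$. If $U^{q(m)}$ does not fix every subset of $D$, then $D$ contains an $m$-tower base.
\end{lemma}

\begin{proof}
Put $p=q(m)$ and take $C\subseteq D$ with $U^pC\ne C$. As $U$ preserves the finite measure $\nu$, the set $A_0\coloneqq C\setminus U^pC$ is non-null. It is disjoint from $U^pA_0$. Suppose that $j\le m$ and that a non-null set $A_{j-1}\subseteq A_0$ is given. Since $j$ divides $p$, we have $U^jA_{j-1}\ne A_{j-1}$. Hence $A_j\coloneqq A_{j-1}\setminus U^jA_{j-1}$ is non-null, and it is disjoint from $U^jA_j$. The set $A_m$ is an $m$-tower base.
\end{proof}

\section{A Transfer Theorem for Banach Lattices}\label{sec:transfer}

In this section $\cT$ is a bounded positive semigroup on a Banach lattice $E$ with order continuous norm. The hypotheses of both main theorems imply the following weak condition:
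\begin{equation}\label{eq:W}
\text{for every $f>0$ there is $h\ge0$ with }\delta(f,h)<\norm h.\tag{W}
\end{equation}
We show that it allows us to view $\cT$ locally as a Markov semigroup.

\begin{definition}
A \emph{local model} for $\cT$ is a pair $(B,\psi)$, where $B\subseteq E$ is a closed invariant ideal and $\psi\in E'_+$ is a fixed functional which is strictly positive on $B$. We denote the completion of $(B,\norm{\cdot}_\psi)$ by $L$. The semigroup extends to a Markov semigroup on $L$ and $\psi$ extends to the norm functional of $L$; we keep their names. The model is \emph{stable} if $\cT$ converges strongly on $I_u\subseteq L$ for every fixed vector $u\in L_+$.
\end{definition}

By (F2), $B$ is a dense ideal in $L$. Hence $B\cap[0,y]$ is dense in $[0,y]$ for all $y\in L_+$. In particular, each $0<y\in L$ dominates some $0<x\in B$. We write $g_B$ for the band component of $g\in E_+$ in $B$, so that $x\wedge g=x\wedge g_B$ for $x\in B_+$. When a local model is in use, a norm without subscript is the norm of $E$.

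\begin{theorem}\label{thm:transfer}
Suppose that \eqref{eq:W} holds and that every $f\in E_+$ lies in a stable local model.
\begin{enumerate}[(a)]
\item For all $f,g\in E_+$, the net $(T_tf\wedge g)$ converges in norm.
\item If $E$ is a KB-space, there is a strictly positive projection $P$ onto the fixed space of $\cT$ such that $PT_t=P$ for all $t$ and, for all $f\in E$, the orbit of $f$ un-converges to $Pf$ and $P\abs{T_tf-Pf}\to0$.
\item Let $E$ or $E'$ be a KB-space. Suppose that there is $c>0$ such that every $f\in E_+$ admits $h\in E_+$ with $\norm h-\delta(f,h)\ge c\norm f$. Then $\cT$ converges strongly.
\end{enumerate}
\end{theorem}

We need three lemmas. Since $J$ is commutative, there is a translation invariant mean $\mathfrak m$ on $\ell^\infty(J)$. By invariance, $\mathfrak m_t\,a(t)\ge\liminf_{t\to\infty}a(t)$ for all $a\in\ell^\infty(J)$. Let $K$ be the weak${}^*$ compact set of all positive fixed functionals of norm at most $M$.

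\begin{lemma}\label{lem:functional}
For all $f,h\in E_+$ there is $\phi\in K$ with $\applied\phi f\ge\norm h-\delta(f,h)$.
\end{lemma}

\begin{proof}
Choose $\phi_0\in E'_+$ with $\norm{\phi_0}\le1$ and $\applied{\phi_0}h=\norm h$. Set $\applied\phi x\coloneqq\mathfrak m_t\applied{\phi_0}{T_tx}$ and use $T_tf\ge h-(T_tf-h)^-$.
\end{proof}

\begin{lemma}\label{lem:model}
If \eqref{eq:W} holds, then every $f\in E_+$ lies in a local model.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:functional}, no $x>0$ is annihilated by all positive fixed functionals. In particular, each $T_t$ is strictly positive.

Let $g\coloneqq f+\sum_{n\in\N}2^{-n}T_nf$. For a positive fixed functional $\phi$, the set $\cN_\phi\coloneqq\{x:\applied\phi{\abs x}=0\}$ is a closed invariant ideal. Let $g_\phi$ be the component of $g$ in it. The family $(g_\phi)$ is directed downwards, and its infimum is $0$ because it is annihilated by every $\phi$. By order continuity there are $\phi_n$ with $\norm{g_{\phi_n}}\to0$. Let $\psi$ be a convergent sum of the $\phi_n$ with strictly positive coefficients. Then $g_\psi=0$, that is, $g$ is disjoint from $\cN_\psi$.

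Let $t\in J$, let $x$ be the component of $T_tf$ in $\cN_\psi$, and let $n>t$ be an integer. Then $T_{n-t}x\in\cN_\psi$ and $0\le T_{n-t}x\le2^ng$. So $T_{n-t}x=0$ and hence $x=0$. The closed ideal $B$ generated by $f$ and its orbit is therefore disjoint from $\cN_\psi$, and $(B,\psi)$ is a local model.
\end{proof}

\begin{lemma}\label{lem:local}
Assume \eqref{eq:W} and let $(B,\psi)$ be a stable local model. There is a strictly positive projection $P_L$ of $L$ onto the fixed space of $\cT$ in $L$ such that
\[
\norm[\big]{\,\abs{T_tf-P_Lf}\wedge g\,}\to0\qquad\text{for all }f,g\in B_+.
\]
\end{lemma}

\begin{proof}
Let $I\subseteq L$ be the closed ideal generated by the fixed space, and let $\Pi$ be the band projection onto $I$. The ideal $I$ is invariant, and $\cT$ converges strongly on it by stability.

We first show that for every $0<f\in L$ there is $t$ with $\Pi T_tf\ne0$. We use a standard construction of invariant densities; compare \cite[Sec~3.4]{Kre} and \cite{EW}. We may assume that $f\in B$. By \eqref{eq:W}, \eqref{eq:overlap} and (F2) there is $h\in B_+$ with $\liminf_t\norm{T_tf\wedge h}_\psi>0$. Define $\Phi,w\in L''$ by
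\[
\applied\Phi\chi\coloneqq\mathfrak m_t\applied\chi{T_tf},\qquad
\applied w\chi\coloneqq\mathfrak m_t\applied\chi{T_tf\wedge h}\qquad(\chi\in L').
\]
Then $0<w\le h$, so $w\in L$. Moreover $w\le\Phi$ and $T_s''\Phi=\Phi$ for all $s$. The band component $u$ of $\Phi$ in $L$ is the largest element of $L$ below $\Phi$. Hence $w\le u$ and $T_su\le u$, and the Markov property gives $T_su=u$. Thus $w\in I$. If $\Pi T_tf$ vanished for all $t$, the choice $\chi=\psi\circ\Pi$ would give $\Pi w=0$, a contradiction.

Now let $f\in L_+$ and $a_t\coloneqq\Pi T_tf$. We have $T_sa_t\le a_{t+s}$. So $\norm{a_t}_\psi$ increases to a limit $\rho$, and
\[
\norm{a_{t+s}-T_sa_t}_\psi=\norm{a_{t+s}}_\psi-\norm{a_t}_\psi\le\rho-\norm{a_t}_\psi.
\]
For each $t$, the net $(T_sa_t)_s$ converges to a fixed vector. It follows that $(a_t)$ is a Cauchy net whose limit is fixed. Hence the strong limit $P_L\coloneqq\lim_t\Pi T_t$ is a positive projection onto the fixed space, and $P_LT_t=P_L$. It is strictly positive by the previous paragraph, since $\norm{P_Lf}_\psi\ge\norm{a_t}_\psi$. Finally,
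\[
P_L\abs{T_tf-P_Lf}\le P_L(T_tf-a_t)+P_L\abs{a_t-P_Lf}=P_Lf-P_La_t+P_L\abs{a_t-P_Lf}\to0
\]
in $L$. The assertion follows from (F2), applied to the strictly positive functional $\psi\circ P_L$ on $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $f\in E_+$, choose a stable local model containing $f$, and put $u\coloneqq P_Lf\in L$.

(a) By Lemma~\ref{lem:local}, $T_tf\wedge g=T_tf\wedge g_B\to u\wedge g_B$ in $E$.

(b) The proof of (a) shows that $\norm{u\wedge g}\le M\norm f$ for all $g\in B_+$. So the increasing net $(u\wedge g)_{g\in B_+}$ converges in $B$. It converges to $u$ in $L$, whence $u\in B$ and $\norm u\le M\norm f$. By Lemma~\ref{lem:local}, the orbit of $f$ un-converges in $E$ to the fixed vector $u$, and $u>0$ if $f>0$. Taking un-limits of orbits thus defines a strictly positive projection $P$ onto the fixed space, and $PT_t=P$. For $f\ge0$ we have $P(T_tf-Pf)=0$, so
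\[
P\abs{T_tf-Pf}=2P(T_tf-Pf)^-\le2P\bigl(\abs{T_tf-Pf}\wedge Pf\bigr)\to0.
\]
For general $f$, write $f=f^+-f^-$.

(c) Let first $E$ be a KB-space. For $x\in E_+$ and a corresponding $h$, part (b) and \eqref{eq:overlap} give $\norm{Px}\ge\norm{Px\wedge h}\ge c\norm x$. Taking $x=\abs{T_tf-Pf}$ we obtain $T_tf\to Pf$.

Now let $E'$ be a KB-space. By Lemma~\ref{lem:functional},
\begin{equation}\label{eq:norming}
c\norm x\le\max_{\phi\in K}\applied\phi{\abs x}\qquad(x\in E).
\end{equation}
The vectors $y_t\coloneqq(T_tf-u)^+\le T_tf$ lie in $B$, are norm bounded and un-converge to $0$. By (F4) they tend to $0$ weakly. Since $y_{t+s}\le T_sy_t$, the continuous functions $\phi\mapsto\applied\phi{y_t}$ decrease to $0$ on $K$. Dini's theorem and \eqref{eq:norming} give $\norm{y_t}\to0$.

Fix $s$ and put $g\coloneqq T_sf\wedge u\in B$. Then $T_sf=y_s+g$, so
\[
(T_sf-T_tf)^+\le y_s+\abs{u-T_tf}\wedge g.
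\]
Every $\phi\in K$ annihilates $x\coloneqq T_sf-T_tf$, so $\applied\phi{\abs x}=2\applied\phi{x^+}$. By \eqref{eq:norming} and Lemma~\ref{lem:local} we get $c\limsup_t\norm{T_sf-T_tf}\le2M\norm{y_s}$. Hence the orbit of $f$ is a Cauchy net.
\end{proof}

\section{Ding's Question Revisited}\label{sec:small}

We now characterise the semigroups for which all non-zero positive vectors have non-zero lower bounds.

\begin{theorem}\label{thm:small}
For a bounded positive semigroup $\cT$ on a KB-space $E$, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item There is a strictly positive operator $P$ on $E$ such that $(T_tf)$ un-converges to $Pf$ for every $f\in E$.
\item Every $f>0$ has a non-zero lower bound.
\end{enumerate}
In this case $P$ is a projection onto the fixed space, and $Pf$ is the largest lower bound for each $f\ge0$.
\end{theorem}

Un-convergence cannot be replaced with norm convergence here, as \cite[Exa~4.3]{GG} shows on $\ell^1$. The main work lies in the doubly stochastic case. The idea is that a non-trivial tail contains arbitrarily small sets which meet almost every orbit of $U$ in some invariant set. If we remove approximations of countably many such sets from a fixed density, some mass remains, but no lower bound survives.

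\begin{proposition}\label{prop:ds}
Let $S$ be doubly stochastic on $L^1(\mu)$. If every $f>0$ has a non-zero lower bound under $(S^n)_{n\in\N}$, then $(S^n)$ converges strongly.
\end{proposition}

\begin{proof}
Let $(Z,U,N)$ be the tail of $S$ and let $Q$ be the mean ergodic projection. The set of lower bounds for $f$ is closed, convex and $S$-invariant. So if it contains $h$, it also contains $Qh$, which has the same norm. Proposition~\ref{prop:tail}(a) then gives $NQh\le Nf$. Hence
\begin{equation}\label{eq:minorant}
\text{for every $f>0$ there is $w\in\Fix U$ with }0<w\le Nf.
\end{equation}
By Proposition~\ref{prop:tail}(d) it suffices to deduce that $U=\id$.

\emph{Step 1: $\Fix U^p=\Fix U$ for all $p\in\N$.} Let $0\le z\in\Fix U^p$. The vector $z_0\coloneqq\inf_{0\le i<p}U^iz$ is fixed by $U$, and $\inf_{0\le i<p}U^i(z-z_0)=0$. So $z-z_0$ dominates no fixed vector $w>0$. By Proposition~\ref{prop:tail}(c), $z-z_0=Nf$ for some $f\ge0$, and \eqref{eq:minorant} forces $f=0$. Thus $z\in\Fix U$. Since $\Fix U^p$ is a sublattice, the claim follows.

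Assume from now on that $U\ne\id$. We write $[C]\coloneqq\bigcup_{j\in\Z}U^jC$. By Lemma~\ref{lem:tower} there is a $1$-tower base $A$. Put $D\coloneqq[A]$ and $\alpha\coloneqq\nu(D)>0$.

\emph{Step 2: there are sets $C$ of arbitrarily small measure with $[C]=D$.} Let $m\in\N$. If $D'\subseteq D$ is invariant and non-null, then $A\cap D'$ is non-null and not fixed by $U$. By Step~1 it is not fixed by $U^{q(m)}$ either, so $D'$ contains an $m$-tower base by Lemma~\ref{lem:tower}. Take a maximal family of $m$-tower bases $A_i\subseteq D$ for which the sets $[A_i]$ are pairwise disjoint. It is countable, and by maximality the sets $[A_i]$ cover $D$. The union $C$ of the $A_i$ is an $m$-tower base with $[C]=D$, and $\nu(C)\le1/(m+1)$.

\emph{Step 3: a vector which violates \eqref{eq:minorant}.} For $k\in\N$ choose a set $C_k$ with $[C_k]=D$, and then an integer $r_k\ge0$, such that
\[
\nu(C_k)\le\alpha2^{-k-2},\qquad\nu\Bigl(D\setminus\bigcup_{\abs j\le r_k}U^jC_k\Bigr)\le2^{-k}.
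\]
Put $\eta_k\coloneqq\alpha2^{-k-2}/(2r_k+1)$. By Proposition~\ref{prop:tail}(c) there is $0\le d\in\Fix S$ with $Nd=\one_D$ and $\norm d=\alpha$. By Proposition~\ref{prop:tail}(b) there are $g_k\in[0,d]$ and $m_k\in\N$ with
\begin{equation}\label{eq:gk}
\norm{U^{-m_k}Ng_k-\one_{D\setminus C_k}}\le\eta_k.
\end{equation}
As $U^{-m_k}N$ preserves the norm of positive vectors,
\[
\norm{d-g_k}=\alpha-\norm{g_k}\le\nu(C_k)+\eta_k\le\alpha2^{-k-1}.
\]
So $f\coloneqq\inf_kg_k$ satisfies $\norm{d-f}\le\alpha/2$, and thus $f>0$.

Let $w\in\Fix U$ with $0\le w\le Nf$. Then $w\le\one_D$ and $w=U^{-m_k}w\le U^{-m_k}Ng_k$. By \eqref{eq:gk}, the integral of $w$ over $C_k$ is at most $\eta_k$. Since $w$ is fixed, the same bound holds on each set $U^jC_k$. Therefore
\[
\norm w\le(2r_k+1)\eta_k+2^{-k}\to0\qquad(k\to\infty).
\]
So $w=0$, which contradicts \eqref{eq:minorant}.
\end{proof}

\begin{lemma}\label{lem:stable}
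Let $\cT$ be a bounded positive semigroup on a Banach lattice with order continuous norm, and suppose that every $f>0$ has a non-zero lower bound. Then \eqref{eq:W} holds and every positive vector lies in a stable local model.
\end{lemma}

\begin{proof}
Condition \eqref{eq:W} is clear. By Lemma~\ref{lem:model} it suffices to show that each local model $(B,\psi)$ is stable. Let $u\in L_+$ be a normalised fixed vector and let $0<f\in I_u$. Choose $0<x\le f$ in $B$ and a lower bound $h>0$ for $x$ in $E$. Then $h=\lim_tT_tx\wedge h$ lies in $B\cap I_u$, and it is a lower bound for $f$ in $L$. So Proposition~\ref{prop:ds} applies to the restriction of each $T_s$ to $I_u$. Using (F5) if $J=(0,\infty)$, we conclude that $\cT$ converges strongly on $I_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
(i) $\Rightarrow$ (ii): Let $f\ge0$. For each $h\ge0$ we have $T_tf\wedge h\to Pf\wedge h$. So $h$ is a lower bound for $f$ if and only if $h\le Pf$.

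(ii) $\Rightarrow$ (i): Combine Lemma~\ref{lem:stable} and Theorem~\ref{thm:transfer}(b). This also shows that $P$ is a projection onto the fixed space.
\end{proof}

Strong convergence follows whenever mass cannot escape. The next corollary completes the proof of Theorem~\ref{thm:intro-small}.

\begin{corollary}\label{cor:small}
Let $\cT$ be a bounded positive semigroup on a Banach lattice $E$ with order continuous norm, and suppose that every $f>0$ has a non-zero lower bound. Each of the following conditions implies that $\cT$ converges strongly:
\begin{enumerate}[(a)]
\item Some quasi-interior point of $E_+$ has an order bounded orbit.
\item $E$ is an AL-space and $\cT$ is mean ergodic.
\item $E$ is a KB-space and every $T_t'$ is a lattice homomorphism.
\end{enumerate}
If $E$ is reflexive, then all orbits converge weakly.
\end{corollary}

\begin{proof}
(a) If $f\ge0$ is dominated by a multiple of the quasi-interior point, its orbit lies in an interval $[0,g]$. So $T_tf=T_tf\wedge g$ converges by Lemma~\ref{lem:stable} and Theorem~\ref{thm:transfer}(a). Such vectors span a dense subspace.

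In the remaining cases $E$ is a KB-space. Let $P$ be as in Theorem~\ref{thm:transfer}(b), let $f\ge0$, and put $x_t\coloneqq T_tf-Pf$. We know that $x_t^-\to0$.

(b) The projection $P$ is constant on the closed convex hull of the orbit of $f$, so the fixed vector in this hull is $Pf$. Given $\eta>0$, there is thus a convex combination with $\norm{\sum_i\lambda_ix_{t_i}}\le\eta$. Applying $T_s$ and the norm functional, we get
\[
\sum_i\lambda_i\norm{x_{t_i+s}}\le M\eta+2\sum_i\lambda_i\norm{x_{t_i+s}^-}.
\]
Letting $s\to\infty$ and then $\eta\to0$ shows that $\inf_t\norm{x_t}=0$. Since $x_{t+s}=T_sx_t$, it follows that $x_t\to0$.

(c) The assumption gives $T_t[0,f]=[0,T_tf]$ \cite[Prop~5.2]{GG}. So $x_t^+=T_tg_t$ for some $g_t\in[0,f]$, and $Pg_t=Px_t^+\to0$. Let $(B,\psi)$ be a local model containing $f$. We have $PB\subseteq B$, since $Py=\lim_tT_ty\wedge Py$ for $y\ge0$. Hence $\psi\circ P$ is strictly positive on $B$, and (F2) gives $g_t\to0$. Thus $x_t^+\to0$.

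If $E$ is reflexive, then $\abs{x_t}\to0$ weakly by (F4).
\end{proof}

Part (c) extends Ding's theorem and \cite[Thm~5.1]{GG} from AL-spaces to KB-spaces. Part (a) gives the strong convergence in \cite[Thm~6.2]{GG} without the uniform estimate for the lower bounds and without the hypothesis on the dual semigroup. Indeed, by (F2), a lower bound with respect to a strictly positive functional in the sense of \cite{GG} is a lower bound in our sense.

\section{Approximate Lower Bounds}\label{sec:approx}

We return to uniformly large vectors $h_f$, but no longer ask that the error tends to $0$. The size of the error then controls which periods can occur. Recall that $q(k)=\lcm(1,\dots,k)$.

\begin{theorem}\label{thm:periodic}
Let $E$ be a Banach lattice with order continuous norm such that $E$ or $E'$ is a KB-space. Let $\cT=(T^n)_{n\in\N}$ be bounded and positive, and let $k\in\N$. Suppose that for every normalised $f\in E_+$ there is $h_f\in E_+$ with
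\[
\delta(f,h_f)<\frac k{k+1}\norm{h_f},
\]
and that $\inf_f\norm{h_f}>0$. Then $(T^{q(k)n})_{n\in\N}$ converges strongly.
\end{theorem}

The proof is related to the zero--two laws of Ornstein and Sucheston \cite{OS} and of Derriennic \cite{Der}: a high tower in the tail produces an orbit whose consecutive elements are almost disjoint. Since the tail only sees an $L^1$-norm, we have to transfer this disjointness to the norm of $E$. We use the inequality
\begin{equation}\label{eq:lattice}
m\,h\le\sum_{i=0}^m(x_i-h)^-+\sum_{0\le i<j\le m}x_i\wedge x_j\qquad(h,x_0,\dots,x_m\in E_+).
\end{equation}
It suffices to check it for real numbers. If $x_l$ is the largest of the $x_i$, add up the inequalities $h\le(x_i-h)^-+x_i\wedge x_l$ for $i\ne l$.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Put $c\coloneqq\inf_f\norm{h_f}/(k+1)$ and define $h_f$ for all $f>0$ by homogeneity. Then
\begin{equation}\label{eq:gap}
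\norm{h_f}-\delta(f,h_f)\ge\frac{\norm{h_f}}{k+1}\ge c\norm f.
\end{equation}
The same estimate holds for the semigroup generated by $T^{q(k)}$, to which we want to apply Theorem~\ref{thm:transfer}(c). By Lemma~\ref{lem:model}, each positive vector lies in a local model $(B,\psi)$ for $T$, and this is also a local model for $T^{q(k)}$. We must show that it is stable for $T^{q(k)}$.

Each positive fixed vector $v\in L$ of $T^{q(k)}$ is dominated by the $T$-fixed vector $\sum_{0\le i<q(k)}T^iv$. So let $u\in L_+$ be a normalised $T$-fixed vector, let $S$ be the restriction of $T$ to $I_u$, let $Q$ be its mean ergodic projection, and let $(Z,U,N)$ be its tail. By Proposition~\ref{prop:tail}(d) and Lemma~\ref{lem:tower}, it suffices to prove that there is no $k$-tower base.

\emph{Step 1: if $x,f\in B_+\cap I_u$, $\eta>0$ and $Qx\le\eta Qf$, then $c\norm x\le\eta M\norm f$.} We may assume $x>0$. Put $\bar T_n\coloneqq\frac1n\sum_{j=1}^nT^j$ and $h\coloneqq h_x$. By convexity, $\limsup_n\norm{(\bar T_nx-h)^-}\le\delta(x,h)$. Hence $\liminf_n\norm{\bar T_nx\wedge h_B}\ge c\norm x$ by \eqref{eq:gap}. By (F2), we have
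\[
\bar T_nx\wedge h_B\to Qx\wedge h_B\quad\text{and}\quad(\eta\bar T_nf)\wedge h_B\to(\eta Qf)\wedge h_B
\]
in $E$. Therefore $c\norm x\le\norm{Qx\wedge h_B}\le\norm{(\eta Qf)\wedge h_B}\le\eta M\norm f$.

\emph{Step 2: there is no $(k+1)$-tower base.} For $f\ge0$ put
\[
\omega_n(f)\coloneqq\sum_{0\le i<j\le k+1}T^{n+i}f\wedge T^{n+j}f.
\]
For $0<f\in E$, inequality \eqref{eq:lattice} with $m=k+1$ yields
\begin{equation}\label{eq:omega}
\liminf_n\norm{\omega_n(f)}\ge\Bigl(k+1-\frac{k(k+2)}{k+1}\Bigr)\norm{h_f}=\frac{\norm{h_f}}{k+1}\ge c\norm f.
\end{equation}
Suppose that $A$ is a $(k+1)$-tower base, and fix $0<\eta<c^2/M$. The function $\Omega(z)\coloneqq\sum_{0\le i<j\le k+1}\norm{U^iz\wedge U^jz}_Z$ is continuous and $U$-invariant on $Z_+$, and $\Omega(\one_A)=0$. By Proposition~\ref{prop:tail}(b), we can approximate $\one_A$ by vectors $U^{-m}Ng$ with $g\in B\cap[0,u]$. So there is such a $g$ with $\Omega(Ng)<\eta\norm g_\psi$.

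We have $S\omega_n(g)\le\omega_{n+1}(g)$, and $\norm{\omega_n(g)}_\psi\to\Omega(Ng)$ by Proposition~\ref{prop:tail}(a). Hence $Q\omega_n(g)$ increases to some $v\in\Fix S$ with
\[
\norm v_\psi=\Omega(Ng)<\eta\norm{Qg}_\psi.
\]
It follows that the fixed vector $e\coloneqq(\eta Qg-v)^+$ is non-zero. Let $\Pi$ be the band projection of $I_u$ onto the band generated by $e$. The vectors $\Pi u=\lim_nu\wedge ne$ and $u-\Pi u$ are fixed. So the range and the kernel of $\Pi$ are invariant, and $\Pi$ commutes with $S$ and $Q$.

Put $f\coloneqq\Pi g\in B$. Then $\eta Qf-\Pi v=e>0$. Thus $f>0$ and
\[
Q\omega_n(f)=\Pi Q\omega_n(g)\le\Pi v\le\eta Qf\qquad(n\in\N).
\]
Step~1 and \eqref{eq:omega} give $c^2\norm f\le\eta M\norm f$, contrary to the choice of $\eta$.

\emph{Step 3: there is no $k$-tower base.} By Step~2 and Lemma~\ref{lem:tower}, $U^{q(k+1)}=\id$. If $A$ were a $k$-tower base, Proposition~\ref{prop:tail}(c) would give $0<g\in I_u$ with $Ng=\one_A$. By Proposition~\ref{prop:tail}(a), the vectors $T^ng,\dots,T^{n+k}g$ are pairwise disjoint for every $n$. The same then holds for any $f\in B$ with $0<f\le g$. Now \eqref{eq:lattice} with $m=k$ gives $k\norm{h_f}\le(k+1)\delta(f,h_f)$, contrary to the hypothesis.
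\end{proof}

In view of (F3) and (F4), the following corollary contains Theorem~\ref{thm:intro-approx}.

\begin{corollary}\label{cor:approx}
Let $E$ be a Banach lattice with order continuous norm such that $E$ or $E'$ is a KB-space, and let $\cT=(T_t)_{t\in J}$ be a bounded positive semigroup on $E$. Let $\vartheta=\frac12$ if $J=\N$, and $\vartheta\in(0,1)$ if $J=(0,\infty)$. The following assertions are equivalent:
\begin{enumerate}[(i)]
\item $\cT$ has a strong limit $P$, and there is $\eps>0$ with $\norm{Pf}\ge\eps\norm f$ for all $f\in E_+$.
\item For every normalised $f\in E_+$ there is $h_f\in E_+$ with $\delta(f,h_f)<\vartheta\norm{h_f}$, and $\inf_f\norm{h_f}>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii): Take $h_f=Pf$.

(ii) $\Rightarrow$ (i): If $J=\N$, convergence is the case $k=1$ of Theorem~\ref{thm:periodic}. If $J=(0,\infty)$, choose $k$ with $\vartheta\le k/(k+1)$. For each $t>0$, Theorem~\ref{thm:periodic} applies to $T_{t/q(k)}$ and shows that $(T_{tn})_n$ converges strongly. So $\cT$ converges by (F5). In both cases \eqref{eq:overlap} gives $\norm{Pf}\ge(1-\vartheta)\norm{h_f}$ for normalised $f\ge0$.
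\end{proof}

Neither threshold can be improved, even on $L^1$.

\begin{example}
(a) Let $T$ exchange the two coordinates of $(\R^2,\norm\cdot_1)$ and let $h=(\frac12,\frac12)$. Then $\delta(f,h)\le\frac12\norm h$ for every density $f$, but $(T^n)$ diverges. So for $J=\N$ even the strict inequality is needed.

(b) The rotation semigroup on $L^1$ of the circle, with normalised measure, diverges. It satisfies $\delta(f,\one)=1-\norm{f\wedge\one}<\norm\one$ for every density $f$. So $\vartheta=1$ is not admissible for $J=(0,\infty)$.
\end{example}

One might hope to combine our two main results and allow vectors $h_f$ that are both small and approximate. The next example, which is in the spirit of one by Rosenblatt \cite[Ch~IV]{Ros}, rules this out.

\begin{example}
There is a doubly stochastic operator $S$ with the following properties:
\begin{enumerate}[(a)]
\item For all $f>0$ and $\vartheta>0$ there is $h>0$ with $\delta(f,h)<\vartheta\norm h$.
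\item $(S^n)$ does not converge strongly.
\end{enumerate}
Let $\mu$ be the Haar measure on $\{-1,1\}^\Z$, let $\xi_j$ be the coordinate functions, and let $V$ be the shift operator on $L^1(\mu)$ with $V\xi_j=\xi_{j+1}$. Let $\kappa$ be the product measure under which $\xi_j=-1$ has probability $p_j\coloneqq2^{-\abs j-2}$. Let $R$ be convolution with $\kappa$ and put $S\coloneqq VR$.

The Markov operator $R_n\coloneqq V^{-n}S^n$ multiplies the Walsh function $\prod_{j\in F}\xi_j$ by $\prod_{j\in F}\prod_{i=0}^{n-1}(1-2p_{j+i})$. In particular $S^n\xi_0=\lambda_n\xi_n$ with $\inf_n\lambda_n>0$, which proves (b). Moreover, $(R_n)$ converges strongly to a Markov operator $R_\infty$. Comparing multipliers gives $R_\infty=RV^{-1}R_\infty V$.

The measure $\kappa$ has an atom at each point with finitely many negative coordinates. For $g>0$, the set $\{Rg>0\}$ therefore contains all translates of $\{g>0\}$ by such points, and it has full measure by Kolmogorov's zero--one law. Hence $R_\infty f>0$ almost everywhere for every $f>0$. Property (a) follows from
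\[
\delta(f,a\one)=\norm{(R_\infty f-a\one)^-}\le a\,\mu\{R_\infty f<a\}=o(a)\qquad(a\downarrow0).
\]
\end{example}

\section{The Role of the Underlying Space}\label{sec:spaces}

Each of the two main results leads to a characterisation of KB-spaces.

\begin{theorem}\label{thm:spaces}
For a Banach lattice $E$, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $E$ is a KB-space.
\item $E$ has order continuous norm, and every power bounded positive operator on $E$ for which all $f>0$ have non-zero lower bounds has un-convergent orbits.
\item Every power bounded positive operator on $\ell^1\oplus E$ for which all normalised $f\ge0$ have lower bounds $h_f$ with $\inf_f\norm{h_f}>0$ has strongly convergent powers.
\end{enumerate}
\end{theorem}

\begin{proof}
If $E$ is a KB-space, so is $\ell^1\oplus E$. Hence (i) implies (ii) and (iii) by Theorem~\ref{thm:small} and Corollary~\ref{cor:approx}.

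(ii) $\Rightarrow$ (i): Let $E$ have order continuous norm and suppose that there is a lattice embedding $W\colon c_0\to E$. Put $u_k\coloneqq We_k$. Let $\Pi_k$ be the projection onto the band generated by $u_k$, and $\Pi$ the projection onto the band generated by all $u_k$.

There is a bounded sequence of positive functionals $\phi_k=\phi_k\circ\Pi_k$ such that $\applied{\phi_k}{u_k}=1$ and $\phi_k$ is strictly positive on $\Pi_kE$. Indeed, Lemma~\ref{lem:model} for the identity semigroup gives a normalised positive functional which is strictly positive on $\Pi_kE$. Add a positive norming functional of $u_k$, compose with $\Pi_k$ and rescale; the result has norm at most $2/\norm{u_k}$. By (F1), $Vx\coloneqq(\applied{\phi_k}x)_k$ defines a positive operator $V\colon E\to c_0$, and $VW=\id$.

For $a\in c_0$ put $\sigma(a)\coloneqq\sum_k2^{-k}a_k$ and $Ca\coloneqq(\sigma(a),a_1,a_2,\dots)$. Then $\sigma(Ca)=\sigma(a)$, so $C^na$ consists of $n$ copies of $\sigma(a)$ followed by $a$. The positive operator $T\coloneqq WCV+\id-\Pi$ has the bounded powers $T^n=WC^nV+\id-\Pi$. For $f>0$ and $n\in\N$,
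\[
T^nf\ge\sigma(Vf)u_1+f-\Pi f>0.
\]
On the other hand, $T^nu_1\ge\frac12u_k$ for $n\ge k$. An un-limit of this orbit would dominate all vectors $\frac12u_k$, which contradicts (F1). So (ii) fails.

(iii) $\Rightarrow$ (i): If $E$ is not a KB-space, there are $\gamma>0$ and a norm bounded sequence $0=w_0\le w_1\le\cdots$ with $\norm{w_k-w_{k-1}}\ge\gamma$ for all $k\in\N$. Let $R$ be the right shift on $\ell^1$ and put $T(a,x)\coloneqq(Ra,\,x+\sum_ka_k(w_k-w_{k-1}))$. Then
\[
T^n(a,x)=\Bigl(R^na,\;x+\sum_ka_k(w_{k+n-1}-w_{k-1})\Bigr).
\]
So $T$ is positive and power bounded, and the orbit of $(e_1,0)$ diverges. Given $(a,x)\ge0$, choose $m$ with $s\coloneqq\sum_{k\le m}a_k\ge\norm a/2$. For $n\ge m$, the vector $T^n(a,x)$ dominates $(0,\,x+s(w_m-w_{m-1}))$, whose norm is at least $\max\{\norm x,\gamma\norm a/2\}$. So (iii) fails.
\end{proof}

In particular, Theorem~\ref{thm:intro-approx} fails on $\ell^1\oplus c_0$, even for exact lower bounds. We do not claim that it fails on every Banach lattice which contains both spaces. The next example concerns order continuity and convergence in operator norm.

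\begin{example}\label{ex:blocks}
Let $\Lambda$ be the projection on $\R^2$ which replaces both coordinates by their mean. On sequences $f=(f_k)_{k\in\N}$ in $\R^2$ define
\[
(Tf)_k\coloneqq\Lambda f_k+\tfrac k{k+1}(f_k-\Lambda f_k),\qquad(Pf)_k\coloneqq\Lambda f_k.
\]
Then $T$ is a positive contraction on $\ell^\infty$ and on $\ell^1$, and $T^nf\to Pf$ coordinatewise.

(a) On $\ell^\infty$, the vector with the single non-zero block $\Lambda f_k$ at position $k$ is a lower bound for $f\ge0$. For a suitable $k$ its norm is at least $\norm f/3$. But if $f_k=(1,0)$ for all $k$, then $\norm{T^nf-Pf}=\frac12$ for all $n$. Since $(\ell^\infty)'$ is a KB-space and $T\one=\one$, order continuity cannot be omitted from Corollaries~\ref{cor:small}(a) and~\ref{cor:approx}.

(b) On $\ell^1$, the operator $T$ is Markov and $T^nf\ge h_f\coloneqq f/2$ for all $f\ge0$ and all $n$. Thus the error vanishes uniformly in $f$, and yet $\norm{T^n-P}=1$ for all $n$. The possibility of an operator norm version of the individual lower bound theorem is left open after \cite[Cor~4.5]{GG}. This example shows that uniformity of the error is not sufficient for such a version.
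\end{example}

Finally, the results of Section~\ref{sec:small} depend on the lattice structure. They do not extend to the class of ordered Banach spaces studied in \cite{GW}.

\begin{example}
Order $X\coloneqq\R\times\ell^2$ by the cone $\{(a,y):\norm y\le a\}$ and use the norm $\max\{\abs a,\norm y\}$. This space is reflexive and its norm is additive on the cone. Define $R$ on $\ell^2$ by $Re_k\coloneqq\beta_ke_{k+1}$, where $0<\beta_k<1$ and $\prod_k\beta_k>0$, and let $T(a,y)\coloneqq(a,Ry)$. Then $T$ is positive and mean ergodic, preserves the norm on the cone, and fixes the interior point $(1,0)$. For every $(a,y)>0$ and $n\in\N$ we have $T^n(a,y)\ge(a-\norm{Ry},0)>0$. Nevertheless, the orbit of $(1,e_1)$ does not converge in norm.
\end{example}

\end{document}
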